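\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\al{\alpha}
\def\eps{\varepsilon}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\wt{\widetilde}

\begin{document}

\title{Random reflectors and shortest triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Angel, Burdzy and Sheffield proved that every random reflector on a line
that is symmetric with respect to the billiard measure is a limit of
ordinary mirror systems, in which most light rays are reflected exactly
twice.

We give a short proof. An explicit formula produces two mirrors that
exchange two bundles of rays issuing from a point, exactly and however
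wide the bundles are. Invariance of the billiard measure then takes care
of the nearby rays, so no ray tracing estimates are needed.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the random laws of reflection that can be imitated by
very small specular mirrors placed under a line. Such a law has to be
symmetric with respect to the invariant measure of billiards. Angel,
Burdzy and Sheffield \cite[Thm.~2.3]{ABS} showed that there is no other
obstruction, and that two reflections suffice for most rays. We give a
simpler proof of their result, stated below as Theorem \ref{main}.

A closely related characterization was found earlier, and independently,
by Plakhov \cite{P} in his work on the resistance of rough bodies. It
concerns scattering by hollows, and the number of reflections is not part
of its statement. Rudzis \cite{R} discusses both results and applies them
to collisions of rigid bodies.

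Most of the effort in \cite{ABS} goes into a pair of elliptic mirrors
that approximately exchange two thin bundles of light. Perturbed rays are
followed through both reflections, with errors that depend on the width
of the bundles and on the size of the entrance. Nearly horizontal bundles
and nearly equal bundles are treated separately. We replace all of this
with two observations. First, one can write down two curves such that the
desired light paths are the shortest triangles with one vertex at the
origin and one on each curve. A shortest path obeys the law of reflection
and cannot be blocked by either curve. Second, since the exchange of
directions is exact and preserves measure, a ray that enters at a small
distance from the origin must leave at the same distance, to first order.

We keep three ideas from \cite{ABS}: cutting the directions into pairs of
intervals, giving different pairs of mirrors different scales, and
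packing small copies of one cell along the line. A packing of this kind
also appears in \cite{P}. Our two observations have roots in optics. The
second is a form of Abbe's sine condition, and pairs of mirrors that
satisfy this condition exactly go back to Schwarzschild \cite{S} and to
Wassermann and Wolf \cite{WW}. Tabachnikov \cite{T2} studied pairs of
mirrors that return light to its source; he used the constant perimeter
of the triangles and the law of cosines to compute the map of directions
from the first mirror. Our formula goes from the map to the mirrors. It
is a one-dimensional instance of the known link between two-mirror
systems and optimal transport, for which see Glimm and Oliker \cite{GO}
and, for a point source and a point target, \cite{Tu}. No result of these
papers is used in the proof.

Section \ref{sec:main} describes the model and states the theorem.
Section \ref{sec:return} checks that light rays come back. The mirrors
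are built in Section \ref{sec:trans} and assembled in Section
\ref{sec:pack}.

\section{The model and the main result}\label{sec:main}

We use the setting of \cite{ABS}. Identify the horizontal axis $L$ with
$\R$, and the plane with $\mathbb C$ when convenient. A point $(x,\al)$
of $D=\R\times(-\pi,0)$ stands for the light ray that leaves $x\in L$ in
the direction $e^{i\al}$. Put
\[
\lambda(d\al)=|\sin\al|\,d\al,\qquad
\Lambda(dx,d\al)=dx\,\lambda(d\al).
\]
By an \emph{arc} we mean a compact $C^3$ curve that is either a line
segment or has nowhere vanishing curvature. Both sides of an arc reflect
light specularly. A set $M\subset\R^2$ is \emph{admissible} if it has the
following properties.

\medskip
(M1) $M$ lies strictly below $L$.

(M2) For each integer $m\ge1$, the part of $M$ in $\{|x_1|\le m\}$
consists of finitely many arcs.

(M3) These arcs meet only at endpoints, and at nonzero angles.

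(M4) $\Lambda$-almost every ray comes back to $L$ after finitely many
reflections from $M$.
\medskip

If the ray $(x,\al)$ first comes back to $L$ at $y$, moving in the
direction $-e^{i\beta}$ with $\beta\in(-\pi,0)$, we write
$K_M(x,\al)=(y,\beta)$.

The following criterion will give us (M4).

\begin{proposition}\label{return}
Let $\delta>0$. Suppose that $M$ satisfies (M1)--(M3) and consists of the
floor $\{x_2=-\delta e^{-|x_1|}\}$ and of arcs that lie above the floor
and avoid $\Z\times\R$. Then $M$ is admissible.
\end{proposition}

A random reflector is a Markov kernel $\wt\P(x,\al;d\beta)$ from $D$ to
$(-\pi,0)$. It is \emph{symmetric} if, for all bounded smooth $f,g$ and
almost every $x$,
\begin{equation}\label{sym}
\iint f(\beta)g(\al)\,\wt\P(x,\al;d\beta)\lambda(d\al)
=\iint g(\beta)f(\al)\,\wt\P(x,\al;d\beta)\lambda(d\al).
\end{equation}
The joint distributions of the incoming and outgoing rays, for the random
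reflector and for an admissible set $M$, are the measures on $D^2$ given
by
\[
\mu=\Lambda(dx,d\al)\,\delta_x(dy)\,\wt\P(x,\al;d\beta),\qquad
\mu_M=\Lambda(dx,d\al)\,\delta_{K_M(x,\al)}(dy,d\beta).
\]
Weak convergence of these infinite measures means weak convergence of
their restrictions to each of a sequence of sets of finite measure that
cover $D^2$. We will use $W_m=\{(x,\al,y,\beta):|x|<m\}$, $m=1,2,\dots$

\begin{theorem}[Angel, Burdzy and Sheffield]\label{main}
Let $\wt\P$ be a symmetric random reflector and let $\eps_n>0$, $n\ge1$.
There are admissible sets $M_n$ such that $\mu_{M_n}\to\mu$ weakly and,
for every $n$,

(a) $M_n\subset\R\times(-1/n,0)$, and

(b) every ray outside a set $E_n\subset D$ with $\Lambda(E_n)<\eps_n$
returns to $L$ after exactly two reflections from $M_n$.
\end{theorem}

\begin{remark}
In \cite{ABS}, part (b) is phrased in terms of a set $D_\eps$ of twice
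reflected rays with $\Lambda(D\setminus D_\eps)<\eps$. If we take
$\eps_n=2^{-n}\eps$, then $D_\eps=D\setminus\bigcup_nE_n$ is such a set
for all $n$ at once. The same sequence $M_n$ also serves every smaller
$\eps$, from some $n$ on. Here, as in \cite{ABS}, the exceptional set for
a fixed $M_n$ is small rather than null. (In the construction given
there, nearly horizontal rays bounce many times between vertical walls.)
\end{remark}

\section{Returning light rays}\label{sec:return}

We need only two textbook facts from dynamics.

\medskip
(F1) Describe a collision with a curve by the arc length coordinate $s$
and the angle $\gamma\in(0,\pi)$ between the outgoing ray and the curve.
Near a segment that joins two transversal collisions at interior points
of arcs, the map from the first collision to the second is a
diffeomorphism that preserves $\sin\gamma\,ds\,d\gamma$
(\cite[Lemma 2.35]{CM}, \cite[Thm.~3.1]{T}). On $L$, this measure is
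$\Lambda$.

(F2) For an invertible measure preserving map of a finite measure space,
the first return map to a set of positive measure is defined almost
everywhere on that set and preserves the measure
(\cite[Sect.~2.3]{Pe}).

\begin{proof}[Proof of Proposition \ref{return}]
For an integer $m\ge1$, close off the region between the floor and
$[-m,m]\subset L$ with three extra mirrors: the top $[-m,m]$ and two
vertical sides of length $\delta e^{-m}$. The space of collisions in this
region has finite measure. Lines that are tangent to an arc or pass
through an endpoint form a null set. So, by (F1) and time reversal, the
collision map is a measure preserving bijection, up to null sets.

Apply (F2) to the collisions with the three extra mirrors. Almost every
ray from the top reaches one of them after finitely many reflections from
$M$. The rays that reach a vertical side first have measure at most
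$4\delta e^{-m}$, the total measure of collisions with those sides. Hence
the rays with $|x|<m$ that violate (M4) have measure at most
$4\delta e^{-m}$. Let $m\to\infty$.
\end{proof}

\section{An exact transposition reflector}\label{sec:trans}

\begin{lemma}\label{pair}
Let $I,J\subset(-\pi,0)$ be disjoint open intervals and let
$\sigma:I\to J$ be a decreasing analytic diffeomorphism. There is an
analytic function $r:I\cup J\to(0,1)$ such that, with
$z(\al)=r(\al)e^{i\al}$, the following holds for every $\al\in I$. The
path
\begin{equation}\label{path}
0\longrightarrow z(\al)\longrightarrow z(\sigma(\al))\longrightarrow 0
\end{equation}
meets the curves $z(I)$ and $z(J)$ only at $z(\al)$ and $z(\sigma(\al))$.
At these points it is transversal to them and obeys the law of
reflection.
\end{lemma}

\begin{proof}
Let $h(\al,\beta)=\log\sin^2\frac{\al-\beta}2$ on $I\times J$. Choose a
function $w$, first on $I$ and then on $J$, so that for $\al\in I$,
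\[
w'(\al)=\cot\frac{\al-\sigma(\al)}2,\qquad
w(\sigma(\al))=h(\al,\sigma(\al))-w(\al),
\]
and put $r=1/(1+e^w)$. For fixed $\beta\in J$, the function
$\al\mapsto h(\al,\beta)-w(\al)-w(\beta)$ vanishes at
$\sigma^{-1}(\beta)$. Its derivative
$\cot\frac{\al-\beta}2-\cot\frac{\al-\sigma(\al)}2$ has the sign of
$\al-\sigma^{-1}(\beta)$, because $\sigma$ decreases and
$\beta\mapsto\cot\frac{\al-\beta}2$ increases on $J$. Therefore
$h(\al,\beta)\ge w(\al)+w(\beta)$, with equality when
$\beta=\sigma(\al)$.

Write $a=r(\al)$ and $b=r(\beta)$. The law of cosines and the identity
$re^w=1-r$ give
\begin{align*}
|z(\al)-z(\beta)|^2&=(a-b)^2+4ab\,e^{h(\al,\beta)}\\
&\ge(a-b)^2+4(1-a)(1-b)=(2-a-b)^2 .
\end{align*}
So every triangle with vertices $0,z(\al),z(\beta)$, where $\al\in I$ and
$\beta\in J$, has perimeter at least $2$, and the triangles \eqref{path}
have perimeter exactly $2$. None of them is degenerate, since
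$0<|\al-\beta|<\pi$.

The perimeter of \eqref{path} is thus stationary when either of the two
vertices slides along its curve. This says that the curve is
perpendicular to the bisector of the triangle at that vertex, which gives
transversality and the law of reflection. The two radial sides contain no
other point of the curves, because $z(I\cup J)$ is a polar graph. Neither
does the third side, because moving the corresponding vertex to such a
point would shorten the perimeter.
\end{proof}

For example, if $I=(-\pi/2,0)$ and $\sigma(\al)=-\pi-\al$, we may take
$r(\al)=1/(1+|\cos\al|)$. The mirrors are then two parabolas with a
common focus at $0$.

We now combine several pairs of mirrors and widen the entrance from a
point to an interval.

\begin{lemma}\label{cell}
Let $A_1,\dots,A_n$ be a partition of $(-\pi,0)$ into intervals, let
$(a_{jk})$ be a symmetric nonnegative matrix with
$\sum_ka_{jk}=\lambda(A_j)$, and let $\theta\in(0,1)$. There exist a
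finite union $N$ of disjoint arcs strictly below $L$, a number $\rho>0$,
and disjoint compact sets $C_{jk}\subset A_j$ with
$\lambda(C_{jk})\ge\theta a_{jk}$, such that every ray in
$[-\theta\rho,\theta\rho]\times C_{jk}$ returns to $L$ after exactly two
reflections from $N$, and $K_N$ maps it into $[-\rho,\rho]\times A_k$.
\end{lemma}

\begin{proof}
\noindent{\it Step 1. Pairs of mirrors.}
Choose disjoint open intervals $A_{jk}\subset A_j$ with
$\lambda(A_{jk})=a_{jk}$, and disregard the empty ones. Pair $A_{jk}$
with $A_{kj}$ for $j<k$. Cut each $A_{jj}$ into two open intervals of
equal measure and pair these with each other. Every pair $(I,J)$ has
$\lambda(I)=\lambda(J)$, so for a suitable constant $c$ the equation
\begin{equation}\label{sine}
\cos\al+\cos\sigma(\al)=c
\end{equation}
defines an analytic involution $\sigma$ that exchanges $I$ and $J$, is
decreasing on each, and preserves $\lambda$. Take the two curves given by
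Lemma \ref{pair}.

The curvature of an analytic curve vanishes identically or only at
isolated points. Hence there is a finite union $F\subset I$ of compact
intervals such that $\lambda(F)>\theta\lambda(I)$ and
$z(F\cup\sigma(F))$ is a finite union of disjoint arcs. We keep only
these arcs. We also fix a compact set $C$ in the interior of $F$ with
$\lambda(C)\ge\theta\lambda(I)$. Let $C_{jk}$ be the part of $A_{jk}$
covered by the sets $C\cup\sigma(C)$ of all the pairs. Then
$\lambda(C_{jk})\ge\theta a_{jk}$ and $\sigma(C_{jk})\subset A_{kj}$.

\medskip
\noindent{\it Step 2. Rays from the origin.}
For each pair, the chords $[z(\al),z(\sigma(\al))]$, $\al\in F$, form a
compact set that contains the arcs of the pair and does not contain $0$.
Dilate these finitely many sets about $0$ so that they lie in disjoint
annuli centered at $0$. Let $N$ be the union of the dilated arcs. The
chords of one pair now miss the arcs of all other pairs. The radial sides
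of the triangles miss them too, since different pairs use disjoint sets
of directions. So, for $\al$ in the interior of $F\cup\sigma(F)$, the ray
$(0,\al)$ runs around a dilated triangle \eqref{path}, in one direction
or the other, and
\begin{equation}\label{central}
K_N(0,\al)=(0,\sigma(\al)).
\end{equation}

\medskip
\noindent{\it Step 3. Nearby rays.}
Each of these paths meets $N$ only twice, transversally and at interior
points of arcs. Hence all nearby rays also return after exactly two
reflections, and $(y,\beta)=K_N(x,\al)$ is smooth there. By (F1),
\[
|\sin\beta|\,
\left|\frac{\partial y}{\partial x}\frac{\partial\beta}{\partial\al}
-\frac{\partial y}{\partial\al}\frac{\partial\beta}{\partial x}\right|
=|\sin\al| .
\]
At $x=0$, equations \eqref{central} and \eqref{sine} give
$\partial y/\partial\al=0$ and
$\partial\beta/\partial\al=-\sin\al/\sin\beta$. Therefore
$|\partial y/\partial x|=1$ at $x=0$.

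By compactness there is $\rho>0$ such that, for all $j,k$, the rays in
$[-\rho,\rho]\times C_{jk}$ return after exactly two reflections and
satisfy $\beta\in A_{kj}\subset A_k$ and
$|\partial y/\partial x|<1/\theta$. Since $y=0$ when $x=0$, we get
$|y|\le\rho$ when $|x|\le\theta\rho$.
\end{proof}

\section{Packing reflector cells along the line}\label{sec:pack}

A \emph{copy} of a planar set is its image under a map $v\mapsto tv+b$
with $t>0$ and $b\in L$. Such maps preserve $L$ and all directions, and
they carry light paths to light paths.

\begin{lemma}\label{pack}
Let $T\subset\R^2$ be compact, with $T\cap L=[-\rho,\rho]$ for some
$\rho>0$. Let $U\subset\R^2$ be a bounded open set that meets $L$, and
let $\theta\in(0,1)$. Then $U$ contains finitely many disjoint copies of
$T$ that cover at least the fraction $\theta$ of the length of $U\cap L$.
\end{lemma}

\begin{proof}
Let $T$ lie in the disc of radius $R$ about $0$. The set $U$ contains
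finitely many disjoint closed discs, centered on $L$, that cover at least
half of $U\cap L$. Scale $T$ into each of them. These copies cover at
least the fraction $\rho/(2R)$ of $U\cap L$. Remove the copies (not the
discs) from $U$ and repeat with the open set that remains. After $k$
rounds the uncovered fraction is at most $(1-\rho/(2R))^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\eps_n\to0$. Fix $n$. Divide $(-\pi,0)$ into
intervals $A_1,\dots,A_n$ of length $\pi/n$. For $l\in\Z$ let
\begin{align*}
X_l&=(l/n,(l+1)/n),\\
U_l&=\{(x_1,x_2):x_1\in X_l,\ |x_2|<e^{-|x_1|}/(2n)\},\\
B^l_{jk}&=X_l\times A_j\times X_l\times A_k\subset D^2 .
\end{align*}
Choose $\theta_l\in(0,1)$ so that
\begin{equation}\label{loss}
\sum_{l\in\Z}\frac2n\,(1-\theta_l^3)<\eps_n .
\end{equation}

For each $l$, the matrix $a_{jk}=n\mu(B^l_{jk})$ has row sums
$\lambda(A_j)$. It is symmetric, as we see by integrating \eqref{sym}
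over $X_l$ and letting $f$ and $g$ tend boundedly to the indicators of
$A_k$ and $A_j$. Apply Lemma \ref{cell} to this matrix with
$\theta=\theta_l$, and let $T$ be the convex hull of $N\cup[-\rho,\rho]$.
Then $T$ is compact, $T\cap L=[-\rho,\rho]$, and $T$ contains the paths
of all the rays described in that lemma. Use Lemma \ref{pack}, again with
$\theta=\theta_l$, to place copies of $T$ in $U_l$. Each of them carries
a copy of $N$. Let $M_n$ be the union of these copies of $N$, over all
$l$, and the floor $\{x_2=-e^{-|x_1|}/(2n)\}$. Then (M1)--(M3) and (a)
hold, and $M_n$ is admissible by Proposition \ref{return}.

Let $Y_l\subset X_l$ be the union of the corresponding copies of
$[-\theta_l\rho,\theta_l\rho]$. Its length is at least $\theta_l^2/n$.
The sets $G^l_{jk}=Y_l\times C_{jk}\subset X_l\times A_j$ are disjoint,
and
\[
\Lambda(G^l_{jk})\ge\theta_l^3\,\mu(B^l_{jk}).
\]
A ray in $G^l_{jk}$ stays in one copy of $T$, which meets neither the
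other copies nor the floor. So it is reflected exactly twice, and
$K_{M_n}$ maps it into $X_l\times A_k$. Since
$\sum_{j,k}\mu(B^l_{jk})=2/n=\Lambda(X_l\times(-\pi,0))$, the rays that
belong to no $G^l_{jk}$ have measure less than $\eps_n$, by \eqref{loss}.
This proves (b).

We have also shown that
$\mu_{M_n}(B^l_{jk})\ge\theta_l^3\mu(B^l_{jk})$. Restrict $\mu$ and
$\mu_{M_n}$ to $W_m$, where both have mass $4m$. By \eqref{loss}, we can
remove mass less than $\eps_n$ from each so that what remains gives mass
exactly $\theta_l^3\mu(B^l_{jk})$ to every box $B^l_{jk}\subset W_m$, and
no mass to the rest of $W_m$. The boxes have diameter less than $5/n$.
Thus, for every bounded Lipschitz function $\varphi$,
\[
\left|\int_{W_m}\varphi\,d\mu_{M_n}-\int_{W_m}\varphi\,d\mu\right|
\le2\eps_n\|\varphi\|_\infty+\frac{20m}{n}\operatorname{Lip}(\varphi).
\]
The right-hand side tends to $0$ as $n\to\infty$, so $\mu_{M_n}\to\mu$
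weakly on every $W_m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS} O.~Angel, K.~Burdzy and S.~Sheffield, Deterministic
approximations of random reflectors. {\it Trans. Amer. Math. Soc.}
{\bf 365} (2013) 6367--6383. arXiv:1203.0801.

\bibitem{CM} N.~Chernov and R.~Markarian, {\it Chaotic billiards}.
American Mathematical Society, Providence, RI, 2006.

\bibitem{GO} T.~Glimm and V.~Oliker, Optical design of two-reflector
systems, the Monge--Kantorovich mass transfer problem and Fermat's
principle. {\it Indiana Univ. Math. J.} {\bf 53} (2004).
arXiv:math/0303388.

\bibitem{Pe} K.~Petersen, {\it Ergodic theory}. Cambridge University
Press, Cambridge, 1983.

\bibitem{P} A.~Plakhov, Billiard scattering on rough sets:
two-dimensional case. {\it SIAM J. Math. Anal.} {\bf 40} (2009)
2155--2178. arXiv:0711.0616.

\bibitem{R} P.~Rudzis, Rough collisions. arXiv:2203.09102.

\bibitem{S} K.~Schwarzschild, Untersuchungen zur geometrischen Optik II.
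Theorie der Spiegelteleskope. {\it Abh. K\"onigl. Ges. Wiss.
G\"ottingen} (1905).

\bibitem{T} S.~Tabachnikov, {\it Geometry and billiards}. American
Mathematical Society, Providence, RI, 2005.

\bibitem{T2} S.~Tabachnikov, Two variations on the periscope theorem.
arXiv:1908.08359.

\bibitem{Tu} A.~G.~R.~Turnquist, Optimal transport using cost functions
with preferential direction with applications to optics inverse problems.
arXiv:2407.07256.

\bibitem{WW} G.~D.~Wassermann and E.~Wolf, On the theory of aplanatic
aspheric systems. {\it Proc. Phys. Soc. B} {\bf 62} (1949) 2--8.

\end{thebibliography}
\end{document}
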